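\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\mat}[1]{\mathbf{#1}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\val}{val}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ModP}[1]{\mathsf{Mod}_{#1}\mathsf{P}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gH}{\mathrel{\mathcal H}}

\begin{document}

\title{On the Expressiveness and Complexity of the Regular Extensions of
Existential B\"uchi Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
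\titlerunning{Regular Extensions of Existential B\"uchi Arithmetic}
\institute{}
\maketitle

\begin{abstract}
We classify all extensions of existential B\"uchi arithmetic by finitely
many regular relations. An extension is expressively complete if and
only if it defines a set of intermediate growth, and this is decidable.
In fact, addition and any single regular set of intermediate growth
existentially define all regular relations. The expressively complete
extensions are $\PSPACE$-complete. Every other extension is complete for
$\NP$ with an oracle for succinct products in a finite group, which can
be computed from the added relations. Consequently, unless the
polynomial hierarchy collapses, no regular extension of existential
B\"uchi arithmetic gains expressive power and stays in $\NP$.
\end{abstract}

\section{Introduction}

B\"uchi arithmetic of base $p\ge2$ arises from Presburger arithmetic,
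the theory of $\langle\N,0,1,+\rangle$, by adding a predicate $V_p(a,b)$
which states that $b\neq0$ and that $a$ is the greatest power of $p$
dividing $b$. By the B\"uchi--Bruy\`ere theorem~\cite{B60,BHMV94}, it
defines exactly the \emph{$p$-regular} relations, those whose base-$p$
expansions are accepted by a finite automaton. Its existential fragment
is both cheaper and weaker. Gu\'epin, Haase and Worrell proved that this
fragment is $\NP$-complete~\cite{GHW19}. Haase and R\'o\.zycki proved
that the sets it defines are either very sparse or very
dense~\cite{HR21}. It therefore misses the $p$-regular sets of
\emph{intermediate growth}, such as the numbers with an expansion in
$\{01,10\}^*$. Two questions follow. What has to be added to make
existential formulas expressively complete? And how much can be added
without leaving $\NP$? This paper answers both questions for all
$p$-regular predicates, in every base and arity.

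Previous answers concern particular predicates. Starchak showed that
addition and the bitwise minimum existentially define all $p$-regular
relations~\cite{Sta23}, and that integer programming over the domain
$\{00,01\}^*$ is $\PSPACE$-complete~\cite{Sta25}. He also characterized
the subsets of $\N$ definable in existential B\"uchi arithmetic
itself~\cite{Sta24}. Chistikov, Mansutti and Starchak showed that the
function $2^x$, which is not regular, can be added within
$\NP$~\cite{CMS24}. Results on arbitrary regular sets are known when
quantifier alternation is free. B\`es proved that every $p$-regular
$X\subseteq\N$ that is not ultimately periodic defines, with addition,
the set $P_p$ of powers of $p$~\cite{Bes97}. Bell, Block Gorman and
Schulz proved that $X$ either is definable from $P_p$ or defines
$V_p$~\cite{BBS26}. First-order definability, however, does not
distinguish between the regular extensions of B\"uchi arithmetic.

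Our first main result is that growth is the only obstacle to expressive
completeness. We divide the $p$-regular relations into \emph{tame} and
\emph{wild} ones by a decidable condition. Roughly speaking, a relation
is tame if the only constraints that it can enforce along an arbitrarily
long stretch of digits are linear equations. The growth dichotomy of
Haase and R\'o\.zycki persists when any number of tame relations are
added (Theorem~\ref{thm:tame}), whereas a single wild relation makes
every $p$-regular relation existentially definable
(Theorem~\ref{thm:wild}). For a $p$-regular set $X$ of intermediate
growth, even $V_p$ can be dropped: the existential formulas of
$\langle\N,0,1,+,X\rangle$ already have the power of full B\"uchi
arithmetic.

Our second main result gives the exact complexity of every finite
regular extension (Theorem~\ref{thm:complexity}). A wild relation makes
the existential theory $\PSPACE$-complete. From finitely many tame
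relations we compute a finite group $G$, and the existential theory is
then complete for $\NP^{\Prod(G)}$. Here $\Prod(G)$ is the problem of
multiplying exponentially many elements of $G$ that are specified by a
circuit. Every finite group occurs. For example, existential B\"uchi
arithmetic with a predicate for the Thue--Morse sequence is complete for
$\NP^{\oplus\mathsf P}$. If $G$ is trivial, the extension defines nothing
new. Hence every extension that does define something new is
$\ModP{q}$-hard for some prime $q$. Unless the polynomial hierarchy
collapses, the $\NP$ upper bound of~\cite{GHW19} thus cannot be carried
over to any more expressive regular extension. The classes that appear
come from the theory of leaf languages~\cite{HLSVW93}, where gap
theorems of a similar flavor are known~\cite{BKS99}.

Three arguments carry the proofs. A wild relation gives rise to a closed
subset of a torus, and by intersecting finitely many translates of this
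subset we gain control over individual digits. For a tame relation, we
show that whatever is not explained by congruences can be used to
compute unbounded conjunctions through carries, which gives the lower
bounds. For the upper bounds, we use zero-sum subsequences in solvable
groups to find solutions that consist of polynomially many pieces of
expansions of rational numbers.

\section{Preliminaries}

Fix a base $p\ge2$ and let $\Sigma_p:=\{0,\dots,p-1\}$. We write
$\|\vec v\|_\infty$ for the maximum norm, $\|\mat A\|_{1,\infty}$ for the
largest sum of absolute values in a row of $\mat A$, and $\|\theta\|$ for
the distance from $\theta\in\R$ to the nearest integer. A set
$X\subseteq\N$ is \emph{sparse} if $\#(X\cap[0,N))=O((\log N)^c)$ for some
$c$, and \emph{dense} if $\#(X\cap[0,N))=\Omega(N)$. Otherwise it has
\emph{intermediate growth}.

\paragraph{Words.}
For a string of integers or integer vectors, let
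$\val_Q(s_1\cdots s_n):=\sum_i s_iQ^{n-i}$. Two strings of integers of
absolute value less than $Q/2$ are equal if they have the same length
and the same $\val_Q$. The \emph{value} of a word $w$ over $\Sigma_p^d$ is
$\ev w:=\val_p(w)$. A relation $R\subseteq\N^d$ is \emph{$p$-regular} if
$L(R):=\{w:\ev w\in R\}$ is regular.

A \emph{generalized word} is a pair $(\vec x,n)\in\Z^d\times\N$,
consisting of a value and a length. Generalized words form a monoid
under $(\vec x,n)(\vec y,m):=(p^m\vec x+\vec y,n+m)$. We identify a word
$w$ with $(\ev w,|w|)$, so that $(\vec x,n)$ \emph{is a word} if and only
if all entries of $\vec x$ lie in $[0,p^n)$.

For a non-empty word $w$, the vector with expansion $0.www\cdots$ is
\[
  \fix(w):=\ev w/(p^{|w|}-1)\in[0,1]^d .
\]
We have $\fix(w^k)=\fix(w)$, and $\fix(uv)$ is a convex combination of
$\fix(u)$ and $\fix(v)$ with positive coefficients. Hence, for every
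affine subspace $A\subseteq\Q^d$, the language
$L_A:=\{\varepsilon\}\cup\{w:\fix(w)\in A\}$ is closed under
concatenation.

\paragraph{Automata for linear equations.}
We use the automata of Wolper and Boigelot~\cite{WB00}. Given an integer
matrix $\mat A$ and integer vectors $\vec q,\vec r$, write
$\vec q\xrightarrow{w}\vec r$ if $\vec r=p^{|w|}\vec q+\mat A\ev w$. This
is the transition relation of a deterministic automaton, and $w$ encodes
a solution of $\mat A\vec x=\vec c$ if and only if
$\vec0\xrightarrow{w}\vec c$. Solving for $\vec q$ shows that $w$ and
$\vec r$ determine $\vec q$, and that
\begin{equation}\label{eq:bound}
  \vec q\xrightarrow{w}\vec r\quad\text{implies}\quad
  \|\vec q\|_\infty\le\max(\|\vec r\|_\infty,\|\mat A\|_{1,\infty}).
\end{equation}
The loops at $\vec q$ form the language $L_A$ for
$A=\{\vec\theta:\mat A\vec\theta+\vec q=\vec0\}$. In particular, every
$L_A$ is effectively regular.

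\paragraph{Arithmetic theories.}
For a set $\Gamma$ of relations over $\N$, let $\exists(\Gamma)$ be the
class of relations definable by existential formulas in
$\langle\N,0,1,+,\Gamma\rangle$, and let $\Sat(\Gamma)$ be the set of true
existential sentences. As usual, atoms may be negated. Existential
B\"uchi arithmetic is the case $\Gamma=\{V_p\}$. We freely use order,
integer variables, congruences with constant moduli, and rational
coefficients in binary, since all of these can be removed in polynomial
time with further existential variables. The predicate $P_p(x)$ is
equivalent to $V_p(x,x)$. We have $p^i\equiv p^j \pmod{p^\ell-1}$ if and
only if $i\equiv j\pmod\ell$. Thus $P_p$ lets us define the powers of
$p^\ell$ and impose congruences on exponents.

\paragraph{Finite monoids.}
Let $M$ be a finite monoid and let $s^\omega$ denote the idempotent power
of $s\in M$. Green's relations are given by $s\le_{\mathcal J}t$ if
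$s\in MtM$, $s\gJ t$ if $MsM=MtM$, $s\gR t$ if $sM=tM$, $s\gL t$ if
$Ms=Mt$, and $\mathcal H=\mathcal R\cap\mathcal L$. We write $H_s$ for the
$\mathcal H$-class of $s$. The following facts are standard,
see~\cite[App.~A]{RS09}.
\begin{enumerate}[(G1)]
\item If $st\gJ s$ then $st\gR s$. In this case $x\mapsto xt$ maps the
  $\mathcal L$-class of $s$ bijectively onto that of $st$, and $H_s$ onto
  $H_{st}$. The left-right dual holds as well.
\item If $e$ is idempotent then $H_e$ is a group. For $s\in eMe$, the
  conditions $s\in H_e$, $s^\omega=e$ and $s\gJ e$ are equivalent.
\item If $ts\gH s$ then $x\mapsto tx$ permutes $H_s$. These permutations
  form the \emph{Sch\"utzenberger group} of $H_s$, which is a quotient of
  a subgroup of $M$.
\end{enumerate}

\begin{proposition}[Simon~\cite{Sim90}]\label{prop:simon}
Let $h\colon\Sigma^*\to M$ be a morphism into a finite monoid. There is a
constant $c$ such that every non-empty word has a factorization tree of
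height at most $c$ whose leaves are letters, and in which every inner
node has either two children, or at least three children that all have
the same idempotent image under $h$.
\end{proposition}

\paragraph{Tame and wild relations.}
Let $h\colon(\Sigma_p^d)^*\to M$ be a morphism onto a finite monoid. An
\emph{idempotent of $h$} is an idempotent $e\in M$ that is the image of a
non-empty word. Let $E_e$ be the set of non-empty words with image $e$,
and let $A_e\subseteq\Q^d$ be the affine hull of $\{\fix(w):w\in E_e\}$.
We fix an integer matrix $\mat B_e$ and an integer vector $\vec c_e$ such
that $A_e=\{\vec\theta:\mat B_e\vec\theta+\vec c_e=\vec0\}$. Note that
$h(w)^\omega=e$ implies $w\in L_{A_e}$.

\begin{definition}
The morphism $h$ is \emph{tame} if $e\,h(w)\,e\in H_e$ for all
idempotents $e$ of $h$ and all $w\in L_{A_e}$. A $p$-regular relation $R$
is \emph{tame} if the syntactic morphism $h_R$ of $L(R)$ is tame, and
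\emph{wild} otherwise.
\end{definition}

We call $u\in E_e$ \emph{generic} if $0<\fix(u)_i<1$ for every coordinate
$i$ that is not constant on $A_e$. To obtain a generic word, concatenate
words of $E_e$ whose vectors $\fix(w)$ span $A_e$.

If $h=h_R$, then $h(w)=e$ is a finite Boolean combination of conditions
$xwy\in L(R)$ with fixed words $x,y$, and $\ev{xwy}$ is an affine function
of $\ev w$ and $p^{|w|}$. Therefore
\begin{equation}\label{eq:E}
  \{(\ev w,p^{|w|}):w\in E_e\}\in\exists(\Gamma)
  \quad\text{whenever } R\in\Gamma\text{ and }P_p\in\exists(\Gamma).
\end{equation}

\paragraph{Complexity classes.}
For a finite group $G$, an instance of $\Prod(G)$ consists of $g\in G$ and
a Boolean circuit computing a map $C\colon\{0,1\}^n\to G$. The question
is whether $\prod_{\vec z}C(\vec z)=g$, where $\vec z$ runs through
$\{0,1\}^n$ in lexicographic order. This problem is in $\PSPACE$.
Hertrampf et al.~\cite{HLSVW93} showed that it is $\PSPACE$-complete if
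$G$ is not solvable, and that for solvable $G$ it lies in the oracle
hierarchy built from $\NP$ and the modular counting classes $\ModP q$. The
class $\NP^{\Prod(G)}$ is $\NP$ for trivial $G$, and it is $\NP^{\ModP q}$
for $G=\Z/q\Z$. Completeness always refers to polynomial-time many-one
reductions.

\section{The inexpressiveness of tame relations}

We first show that the obstacle found by Haase and R\'o\.zycki survives
the addition of tame relations. Their dichotomy~\cite{HR21} corresponds
to the case $\Gamma=\{V_p\}$ of the following theorem.

\begin{theorem}\label{thm:tame}
If all relations in $\Gamma$ are tame, then every subset of $\N$ in
$\exists(\Gamma)$ is sparse or dense.
\end{theorem}

The first two lemmas show that quantifier-free formulas over tame
relations are recognized by tame morphisms.

\begin{lemma}\label{lem:atoms}
Let $R$ be $V_p$ or the solution set of a linear equation, and $h=h_R$.
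Then $e\,h(w)\,e=e$ for all idempotents $e$ of $h$ and all $w\in L_{A_e}$.
In particular, $R$ is tame.
\end{lemma}
\begin{proof}
The language $L(R)$ is accepted by a partial deterministic automaton in
which the loops at each state form a language $L_A$, and no word is
accepted from two different states. For equations this was noted above.
For $V_p(x,y)$, take an initial state that loops on the letters with
$x$-digit $0$, and an accepting state that loops on the zero letter. The
letters with $x$-digit $1$ and non-zero $y$-digit lead from the first to
the second.

Let $u\in E_e$. Suppose that one of the words $vuv'$ and $vuwuv'$ is
accepted, and let $q$ be the state reached by $vu$. Inserting any
$u'\in E_e$ after $vu$ preserves acceptance, so $u'$ is a loop at $q$. If
the loops at $q$ form $L_A$, it follows that $A_e\subseteq A$. Hence $wu$
is a loop at $q$, and both words are accepted. Thus $h(uwu)=h(u)$.\qed
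\end{proof}

A \emph{coordinate map} is a map
$\pi(a_1,\dots,a_n)=(a_{i_1},\dots,a_{i_d})$, applied to vectors or,
letter by letter, to words.

\begin{lemma}\label{lem:closure}
If $h_1$ and $h_2$ are tame morphisms on the same alphabet and $\pi$ is a
coordinate map, then $(h_1,h_2)$ and $h_1\circ\pi$ are tame as morphisms
onto their images.
\end{lemma}
\begin{proof}
By (G2), tameness says that $(e\,h(w)\,e)^\omega=e$ for $w\in L_{A_e}$. The
affine space of an idempotent $(e_1,e_2)$ of $(h_1,h_2)$ is contained in
$A_{e_1}\cap A_{e_2}$. The affine space of an idempotent $e$ of
$h_1\circ\pi$ is mapped by $\pi$ into the affine space of $e$ with respect
to $h_1$. Both claims follow.\qed
\end{proof}

We now prove Theorem~\ref{thm:tame}. Let $X\subseteq\N$ be in
$\exists(\Gamma)$. After introducing variables for terms, the matrix of a
formula defining $X$ is a Boolean combination of linear equations and of
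relations from $\Gamma$ applied to variables. By Lemmas~\ref{lem:atoms}
and~\ref{lem:closure}, its solutions are encoded by a language
$L=h^{-1}(F)$ with $h$ a tame morphism onto some $M$. We have
$X=\pi(\ev L)$ for a projection $\pi$ to one coordinate. Call an
idempotent $e$ of $h$ \emph{useful} if $MeM$ meets $F$.

Suppose first that there are a useful $e$ and $u,v\in E_e$ with
$\pi(\fix(u))\ne\pi(\fix(v))$. Passing to powers, we may assume
$|u|=|v|$. Let $Q:=p^{|u|}$ and $\vec\delta:=\ev v-\ev u$, so that
$\pi(\vec\delta)\neq0$. For each integer $0\le t\le(Q^n-1)/(Q-1)$, the
vector $\ev{u^n}+t\vec\delta$ lies on the segment from $\ev{u^n}$ to
$\ev{v^n}$. It is thus the value of a word $w_t\in L_{A_e}$ of length
$n|u|$. By tameness, $h(uw_tu)$ lies in the group $H_e$. Hence
$xw_ty_t\in L$ for a fixed word $x$ and a word $y_t$ from a fixed set of
at most $\#H_e$ words. At least $Q^{n-1}/\#H_e$ values of $t$ share the
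same $y_t$, and they yield distinct elements of $X$ of magnitude
$O(Q^n)$. So $X$ is dense.

Otherwise, for useful $e$ and $u\in E_e$, the word $\pi(u)$ is determined
by $e$ and $|u|$. By Proposition~\ref{prop:simon}, every word is a product
of boundedly many letters and words with idempotent image. For a word of
$L$ these idempotents are useful. Hence $\pi(L)$ has polynomially many
words of each length. By pumping, every element of $X$ below $p^n$ comes
from a word of $L$ of length at most $n+\#M$. So $X$ is sparse, which
completes the proof of Theorem~\ref{thm:tame}.

\section{Expressive completeness of wild relations}

This section proves the converse of Theorem~\ref{thm:tame}. We state it
for all regular extensions of Presburger arithmetic.

\begin{theorem}\label{thm:wild}
For every set $\Gamma$ of $p$-regular relations, the following are
equivalent:
\begin{enumerate}[(i)]
\item $\exists(\Gamma)$ contains all $p$-regular relations;
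\item $\exists(\Gamma)$ contains a set of intermediate growth;
\item $P_p\in\exists(\Gamma)$ and some relation in $\Gamma$ is wild.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every $p$-regular set $X$ of intermediate growth, the relations
existentially definable in $\langle\N,0,1,+,X\rangle$ are exactly the
$p$-regular ones. In particular, this structure has a model complete
theory.
\end{corollary}

Let $C_Q$ be the set of numbers whose base-$Q$ digits all lie in
$\{0,1\}$. Since $C_{p^2}$ has intermediate growth, (i) implies (ii). A
set of intermediate growth is infinite and has unbounded gaps, and all
sets in $\exists(\Gamma)$ are $p$-regular. So (ii) implies (iii) by
Theorem~\ref{thm:tame} and the next lemma, an existential counterpart of
the result of B\`es~\cite{Bes97}. Here and below we use that a closed
submonoid of a compact group is a subgroup.

\begin{lemma}\label{lem:powers}
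Let $X\subseteq\N$ be an infinite $p$-regular set with unbounded gaps.
Then $P_p$ is definable in $\langle\N,0,1,+,X\rangle$ by an existential
formula in which $X$ occurs only positively.
\end{lemma}
\begin{proof}
Regularity is the same in the bases $p$ and $p^k$, and $P_{p^k}$ is
positively definable from $P_p$. We may therefore assume that $p$ is not a
perfect power. Pumping a loop among the last digits of an expansion
gives the following fact. For every $p$-regular $Y\subseteq\N^d$ there are
a constant $C$ and a power $P>1$ of $p$ such that each element of $Y$ is a
sum $\vec a+\vec b$ of rational vectors with $\|\vec b\|_\infty\le C$ and
$P^n\vec a+\vec b\in Y$ for all $n\ge0$.

Choose $P$ so that it serves both for $X$ and for the set of pairs of
consecutive elements of $X$. Applying the fact to a large gap, we obtain
rationals $0<a^-<a^+$ and $b^-,b^+$ such that $a^-P^n+b^-$ and
$a^+P^n+b^+$ are consecutive elements of $X$ for all $n$.

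By a \emph{limit} of a set of integers we mean the limit, in the circle
group $\R_{>0}/P^{\Z}$, of an increasing sequence of its elements. The set
$K$ of limits of $X$ is closed and non-empty, and it misses the interval
$(a^-,a^+)$. Hence $S:=\{\lambda:\lambda K\subseteq K\}$ is a proper closed
subgroup of the circle, so it is finite.

A \emph{test} is a pair of rationals $(a,b)$ with $a>0$ and $aP^n+b\in X$
for all $n$. For a finite set of tests, let $Y$ be the set of integers
$y>0$ such that $ay+b\in X$ for each of them. Then $Y$ is $p$-regular and
contains all powers of $P$, and every limit $\lambda$ of $Y$ satisfies
$a\lambda\in K$ for each of the tests. We choose the tests so that all
limits of $Y$ lie in $S$. First take $(a^-,b^-)$ and $(a^+,b^+)$. Since $K$
is invariant under $S$ and misses $(a^-,a^+)$, each $\lambda_0\in S$ has an
open neighborhood in which $\lambda_0$ is the only $\lambda$ with
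$a^-\lambda,a^+\lambda\in K$. Next, by the pumping fact, every point of $K$
is approximated by first components of tests. So for each
$\lambda\notin S$ there is a test with $a\lambda\notin K$. This condition
is open in $\lambda$, and by compactness finitely many tests exclude all
points outside the chosen neighborhoods.

Now apply the pumping fact to $Y$. Each large $y\in Y$ equals $a+b$, where
$b$ is bounded and $a$ is a rational limit of $Y$. Thus
$a^{\#S}\in P^{\Z}$, and as $p$ is not a perfect power, $a$ is a power of
$p$. Consequently, for large $c$, every element of $Y$ divisible by $p^c$
is a power of $p$. So $P_p(x)$ holds if and only if $p^jx\in Y$ for some
$j$ with $c\le j<c+\log_pP$.\qed
\end{proof}

It remains to show that (iii) implies (i). For the rest of the section,
assume that $P_p\in\exists(\Gamma)$, that $R\in\Gamma$ is wild, and that the
idempotent $e$ of $h=h_R$ violates tameness. Let $\ell$ be the greatest
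common divisor of the lengths of the words in $E_e$, and $P:=p^\ell$. As
$E_e$ is closed under concatenation, it contains words of every
sufficiently large length divisible by $\ell$. Let $K$ be the closure, in
the torus $\R^d/\Z^d$, of
\[
  K_0:=\{P^j\fix(w):w\in E_e,\ j\ge0\}.
\]
We first find a direction in which few translations preserve $K$.

\begin{lemma}\label{lem:direction}
There are $u,v\in E_e$ of equal length and an integer $m\ge1$ such that,
with $\vec\delta:=\ev v-\ev u$, every real $\tau$ with
$K+\tau\vec\delta\subseteq K$ satisfies $m\tau\in\Z$.
\end{lemma}
\begin{proof}
Take $w_0\in L_{A_e}$ with $e\,h(w_0)\,e\notin H_e$ and a generic
$u_0\in E_e$, and let $z:=u_0w_0u_0\in L_{A_e}$. By (G2), $z$ is not a
factor of any word of $E_e$.

We claim that $\fix(z)\notin K$. Consider a coordinate $i$. If
$\fix(z)_i\in\{0,1\}$, then $i$ is constant on $A_e$, so $z$ and all words
of $E_e$ repeat one and the same digit in this coordinate. Otherwise
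$\fix(z)_i$ is a non-integer with denominator coprime to $p$, so its first
$|z|$ digits are shared by all expansions of all nearby numbers. Hence,
if $w\in E_e$ and $P^j\fix(w)$ is close enough to $\fix(z)$, then $z$ is a
factor of a power of $w$. This is impossible, and the claim follows.

The closed subgroup $S:=\{\vec\theta:K+\vec\theta\subseteq K\}$ therefore
does not contain $\fix(z)-\fix(u_0)$. This vector is a linear combination
of vectors $\ev v-\ev u$ with $u,v\in E_e$ of equal length. So for one
such vector $\vec\delta$, the group $\{\tau\in\R:\tau\vec\delta\in S\}$ is
not all of $\R$. It is closed and contains $\Z$, so it equals $\frac1m\Z$
for some $m$.\qed
\end{proof}

Next we define sets of numbers whose digits, in an arbitrarily large
base, are bounded by a constant independent of the base.

\begin{lemma}\label{lem:bounded}
There are integers $1\le\mu\le B$, $B\ge2$, such that for every
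sufficiently large power $Q$ of $P$ there is a set
$D_Q\subseteq\{-B,\dots,B\}^+$ that contains $\{0,\mu\}^+$, is closed under
concatenation, and satisfies
$\{(\val_Q(s),Q^{|s|}):s\in D_Q\}\in\exists(\Gamma)$.
\end{lemma}
\begin{proof}
Take $u,v,\vec\delta,m$ from Lemma~\ref{lem:direction} and let
$\epsilon:=1/(2P)$. If $\|m\tau\|\ge\epsilon$, then
$\vec\alpha+\tau\vec\delta\notin K$ for some $\vec\alpha\in K_0$. By
compactness of $\R/\Z$, there are $\eta>0$ and finitely many points
$\vec\alpha_i=P^{j_i}\fix(w_i)$ with $w_i\in E_e$ such that
\begin{equation}\label{eq:compact}
  \text{if }\operatorname{dist}(\vec\alpha_i+\tau\vec\delta,K)\le\eta
  \text{ for all }i,\text{ then }\|m\tau\|<\epsilon .
\end{equation}
There is a constant $c$ with the following property. For all $N$, all $i$
and all $c\le j\le N-c$, some $y_{ij}\in E_e$ satisfies
$|y_{ij}u|=\ell N$ and
$\operatorname{dist}(P^j\fix(y_{ij}u),\vec\alpha_i)\le\eta$. Indeed, take
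$y_{ij}=y'w_i^ky''$, where $k$ is a large constant, $y'\in E_e$ has length
$\ell(j-j_i)$, and $y''\in E_e$ fills up the length.

Let $Q=P^N$ with $N\ge2c$. For $n\ge1$ and an integer
$0\le t\le(Q^n-1)/(Q-1)$, consider
\[
  W_{ij}(t,n):=\big(\ev{(y_{ij}u)^n}+t\vec\delta,\ \ell Nn\big).
\]
This is a word, since its value lies between those of $(y_{ij}u)^n$ and
$(y_{ij}v)^n$. Let $T$ be the set of pairs $(t,n)$ such that
$W_{ij}(t,n)\in E_e$ for all $i,j$. If $t\in C_Q$ and $t<Q^n$, then
$W_{ij}(t,n)\in\{y_{ij}u,y_{ij}v\}^n$, so $(t,n)\in T$. If $(t,n)$ and
$(t',n')$ are in $T$, then so is $(tQ^{n'}+t',n+n')$, because the
corresponding words are concatenated. Moreover,
$\ev{(y_{ij}u)^n}=(Q^n-1)\fix(y_{ij}u)$, so~\eqref{eq:E} gives
$\{(t,Q^n):(t,n)\in T\}\in\exists(\Gamma)$.

Let $(t,n)\in T$ and $\tau:=t/(Q^n-1)$. Then
$\fix(W_{ij}(t,n))=\fix(y_{ij}u)+\tau\vec\delta$. Multiplication by $Q$
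fixes $\fix(y_{ij}u)$ in the torus, so
$P^j\fix(y_{ij}u)+P^jQ^k\tau\vec\delta\in K$ for all $k\ge0$.
By~\eqref{eq:compact},
\[
  \|mP^jQ^k\tau\|<\epsilon\qquad\text{for all }k\ge0\text{ and }c\le j\le N-c .
\]
Now $\|\theta\|<\epsilon$ implies $\|P\theta\|=P\|\theta\|$. With
$\mu:=mP^c$ we therefore get $\|\mu Q^k\tau\|<P^{2c}/Q$. Let $a_k$ be the
integer nearest to $\mu Q^k\tau$. We have $0\le\tau\le1/(Q-1)$ and
$Q^n\tau=t+\tau$, so $a_0=0$ and $a_n=\mu t$ once $Q$ is large. The numbers
$s_k:=a_k-Qa_{k-1}$ thus satisfy $|s_k|\le2P^{2c}$ and
$\val_Q(s_1\cdots s_n)=\mu t$.

Put $B:=\max(\mu,2P^{2c})$, and let $D_Q$ consist of the strings
$s\in\{-B,\dots,B\}^n$ with $\val_Q(s)=\mu t$ for some $(t,n)\in T$. We have
just seen that every pair in $T$ has such a string. The three properties
of $D_Q$ now follow from those of $T$.\qed
\end{proof}

We use two of these sets together to remove the unwanted digits.

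\begin{lemma}\label{lem:cantor}
There is a power $Z\ge3$ of $p$ such that $C_Z\in\exists(\Gamma)$.
\end{lemma}
\begin{proof}
Fix a power $Q>2B^2$ of $P$ beyond the threshold of
Lemma~\ref{lem:bounded}. Let $\Delta$ be the set of digits that occur in
strings of $D_Q$. By concatenation, some $s^*\in D_Q$ contains all of
them. Let $r:=|s^*|$ and $Z:=Q^r$. Call $s\in D_Z$ \emph{good} if there is
$s'\in D_Q$ of length $r|s|$ such that
\begin{equation}\label{eq:good}
  \val_Q(s^*)\cdot\val_Z(s)=\mu\cdot\val_Q(s').
\end{equation}
Since $\val_Q(s^*)$ is a constant, this is an existential condition on
$\val_Z(s)$ and $Z^{|s|}$. Every $s\in\{0,\mu\}^+$ is good, as witnessed by
a string in $\{0^r,s^*\}^+$.

Conversely, let $s$ be good. The left-hand side of~\eqref{eq:good} is the
base-$Q$ value of the string obtained from $s$ by replacing each digit $b$
with the digitwise multiple $b\cdot s^*$. The right-hand side is the value
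of $\mu\cdot s'$. All digits have absolute value at most $B^2<Q/2$, so the
two strings are equal. Hence $(b/\mu)\Delta\subseteq\Delta$ for every digit
$b$ of $s$. As $\Delta$ is finite and contains $\mu$, this forces
$b\in\{0,\mu,-\mu\}$.

It follows that $x\in C_Z$ if and only if there are good strings $s,\bar s$
of a common length $n$ with $\val_Z(s)=\mu x$ and
$\val_Z(s)+\val_Z(\bar s)=\mu(Z^n-1)/(Z-1)$. Indeed, the last equation says
that corresponding digits add up to $\mu$, which rules out $-\mu$.\qed
\end{proof}

The last step is the familiar encoding of runs by bit masks,
cf.~\cite{JM84,Sta23}. Let a $p$-regular relation be given by a
deterministic automaton that reads tuples of base-$Z$ digits, with
transition function $\delta$ and initial state $q_0$. To express that
$\vec x$ is accepted, guess a power $Y=Z^n$, an accepting state $q_f$, and
numbers $x_{q,\vec a}\in C_Z$ that mark the positions at which the letter
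$\vec a$ is read in state $q$. Require that all partial sums of the
$x_{q,\vec a}$, in a fixed order, lie in $C_Z$, and that their total is
$(Y-1)/(Z-1)$. Since $Z\ge3$, this says that the marks partition the $n$
positions. Finally, require $\vec x=\sum x_{q,\vec a}\,\vec a$ and, for each
state $r$,
\[
  [r=q_0]\cdot Y+\sum_{\delta(q,\vec a)=r}x_{q,\vec a}
  \;=\;Z\cdot\sum_{\vec a}x_{r,\vec a}+[r=q_f],
\]
where $[\cdot]$ is the truth value in $\{0,1\}$. Comparing digits shows
that these equations hold exactly if the marks describe a run on $\vec x$
from $q_0$ to $q_f$. This completes the proof of Theorem~\ref{thm:wild}.

\section{The group of a tame relation}

Let $R\subseteq\N^d$ be tame and $h=h_R\colon(\Sigma_p^d)^*\to M$. Part of
the information in the groups $H_e$ may only record congruences, which
Presburger arithmetic can already express. We now isolate the rest. For
$m\ge1$ coprime to $p$, the map
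\[
  \gamma_m(\vec x,n):=(\vec x\bmod m,\ p^n\bmod m)
\]
is a morphism from generalized words to the finite solvable group
$(\Z/m\Z)^d\rtimes(\Z/m\Z)^\times$. Let $L_{A,m}$ be the set of words in
$L_A$ that $\gamma_m$ sends to the identity, and let
$N_{e,m}:=e\,h(L_{A_e,m})\,e$. Since $L_{A_e,m}$ is closed under
concatenation and meets $E_e$, the set $N_{e,m}$ is a subgroup of $H_e$.

\begin{definition}
Let $N_e:=\bigcap_mN_{e,m}$, where $m$ ranges over the positive integers
coprime to $p$. The \emph{group of $R$} is the direct product $G_R$ of the
$N_e$ over all idempotents $e$ of $h_R$. For a finite set $\Gamma$ of tame
relations, $G_\Gamma:=\prod_{R\in\Gamma}G_R$.
\end{definition}

The groups $N_{e,m}$ decrease when $m$ is replaced by a multiple. Hence
there is a \emph{stable modulus} $m$, for which $N_{e,m}=N_e$ holds for all
$e$. Our lower bounds rely on a second description of $N_e$, in terms of
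gadgets that compute conjunctions.

\begin{definition}
A \emph{switch} for $g\in H_e$ is a tuple $(x,a,b,y)$ of generalized words
with $|a|=|b|>0$ and the following property. Let $\chi_1,\dots,\chi_n$ be
bits, $n\ge1$, and put $s_i:=a$ if $\chi_i=1$ and $s_i:=b$ otherwise. Then
$xs_1\cdots s_ny$ is a word, and its image under $h$ is $g$ if all bits are
$1$, and $e$ otherwise.
\end{definition}

The point is that the value of $xs_1\cdots s_ny$ is an affine function of
the bits. The conjunction is computed by the carries.

\begin{theorem}\label{thm:group}
\begin{enumerate}[(i)]
\item For tame $R$, each group $N_e$ is generated by the elements of $H_e$
  that have a switch.
\item If $R$ is tame and $G_R$ is trivial, then $R$ and its complement are
  in $\exists(V_p)$.
\item Given an automaton for a $p$-regular relation $R$, one can decide
  whether $R$ is tame, and if so compute $G_R$.
\end{enumerate}
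\end{theorem}

We begin with (i). Let $N'$ be the subgroup of $H_e$ generated by the
elements that have a switch. It is normal, since a switch can be
conjugated by prepending and appending words. Let $(x,a,b,y)$ be a switch
for $g$, let $m$ be coprime to $p$, and let $k$ be the order of the target
group of $\gamma_m$. Then $\gamma_m(xa^ky)=\gamma_m(xb^ky)$, so the word
$(xa^ky)(xb^ky)^{k-1}$, which has image $g$, lies in $L_{A_e,m}$. Thus
$N'\subseteq N_e$.

For the converse we study perturbations of a periodic word. Fix a
generic $u\in E_e$ and put $Q:=p^{|u|}$. Let $\Lambda$ be the lattice of all
integer vectors parallel to $A_e$. For $\vec t\in\Lambda$ define
\[
  W_n(\vec t):=\big(\ev{u^n}+\vec t,\ n|u|\big).
\]
Since $u$ is generic, there is $\kappa>0$ such that $W_n(\vec t)$ is a word
whenever $\|\vec t\|_\infty\le\kappa(Q^n-1)$. If it is a word, it lies in
$L_{A_e}$. We have $W_{n+1}(\vec t)=uW_n(\vec t)$ and
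$W_{n+1}(Q\vec t)=W_n(\vec t)u$. Therefore
\[
  \psi(\vec t):=e\,h(W_n(\vec t))\,e\in H_e
\]
is the same for all $n$ for which $W_n(\vec t)$ is a word, and
$\psi(Q\vec t)=\psi(\vec t)$ and $\psi(\vec0)=e$.

\begin{lemma}\label{lem:periodic}
There is $m_0\ge1$ such that $\psi(m_0\Lambda)\subseteq N'$.
\end{lemma}
\begin{proof}
Fix a basis of $\Lambda$, and let $D\subseteq\Lambda$ consist of the vectors
whose coordinates in this basis lie in $[-Q,Q]$. We use $D$ as a redundant
set of digits. Every vector of $\Lambda$ is $\val_Q(s)$ for some $s\in D^*$,
and $s\mapsto\hat s:=W_{|s|}(\val_Q(s))$ is a morphism from $D^*$ to
generalized words. For a suitable constant $c$ and all $s$, the product
$u^c\hat su$ is a word with image $\Psi(s):=\psi(\val_Q(s))$. This word is
obtained from $s$ by propagating bounded carries from right to left.
Hence $\Psi$ factors through a morphism $\tilde\sigma$ from $D^*$ to a
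finite monoid.

Let $\sigma$ be the quotient morphism of $D^*$ that identifies $s$ and $s'$
if $\Psi(xsy)N'=\Psi(xs'y)N'$ for all $x,y\in D^*$. Then $S:=\sigma(D^+)$ is
a finite semigroup, and $\sigma(s)$ depends only on $|s|$ and $\val_Q(s)$.
Let $I$ be the minimal ideal of $S$.

We claim that every idempotent $f\in S$ lies in $I$. Choose $a,z\in D^+$
such that $\sigma(a)=f$, $\tilde\sigma(a)$ is idempotent, and
$\sigma(z)\in I$. Let $b$ be a power of $aza$ with $\tilde\sigma(b)$
idempotent. Passing to further powers, we may assume $|a|=|b|$. A
non-empty product of factors $a$ and $b$ is mapped by $\tilde\sigma$ to
$\tilde\sigma(a)$ if all factors are $a$, and to $\tilde\sigma(b)$ otherwise.
Given $x,y\in D^*$, let $w$ be a word with $h(w)=\Psi(xby)^{-1}$. Then
$(u^c\hat x,\hat a,\hat b,\hat yuw)$ is a switch for
$\Psi(xay)\Psi(xby)^{-1}$, so this element lies in $N'$. As $x,y$ were
arbitrary, $f=\sigma(b)\in I$, as claimed.

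A string of length greater than $\#S$ has two non-empty prefixes with the
same image under $\sigma$. Its image thus has an idempotent factor, and
lies in $I$ by the claim. Fix $k>\#S$ such that $\sigma(\vec0^k)$ is
idempotent. For $\vec t\in\Lambda$ let $\rho(\vec t):=\sigma(\vec0^ks)$,
where $s$ is a string of value $\vec t$ whose length is a multiple of $k$.
This element of $I$ does not depend on the choice of $s$. Define
\[
  \vec t\approx\vec t'\quad\text{if}\quad
  \rho(\vec t)=\rho(\vec t')\text{ and }\vec t-\vec t'\in Q^k\Lambda .
\]

We show that $\approx$ is invariant under translation. Let
$\vec t\approx\vec t'$, and let $\vec v$ be a basis vector or its negative.
The vectors $\vec t+\vec v$ and $\vec t'+\vec v$ have representations with
the same last $k$ digits, so $\rho(\vec t+\vec v)\gL\rho(\vec t'+\vec v)$ by
(G1). Since $\vec0$ and $Q\vec v$ are digits, comparing values gives
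\[
  \rho(\vec t+\vec v)\,\sigma(\vec0)=\rho(\vec t)\,\sigma(Q\vec v)
  =\rho(\vec t')\,\sigma(Q\vec v)=\rho(\vec t'+\vec v)\,\sigma(\vec0).
\]
By (G1), multiplication by $\sigma(\vec0)$ on the right is injective on
each $\mathcal L$-class of $I$. Hence $\vec t+\vec v\approx\vec t'+\vec v$.

As $\approx$ has finitely many classes, the class of $\vec0$ is a subgroup
of finite index, and contains some $m_0\Lambda$. Finally, $\rho(\vec t)$
determines the coset $\psi(\vec t)N'$, so $\psi$ maps this class into
$N'$.\qed
\end{proof}

Write $m_0=m_1m_2$, where $m_1$ is coprime to $p$ and $m_2$ divides some
$Q^j$. Let $m:=(Q-1)m_1$ and $w\in L_{A_e,m}$. From
$p^{|w|}\equiv1\pmod m$ we get that $|w|=n|u|$ for some $n$, and that $m_1$
divides $(Q^n-1)/(Q-1)$ and hence $\ev{u^n}$. So $\vec t:=\ev w-\ev{u^n}$
lies in $m_1\Lambda$, and $w=W_n(\vec t)$. Lemma~\ref{lem:periodic} gives
$e\,h(w)\,e=\psi(\vec t)=\psi(Q^j\vec t)\in N'$. Thus
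$N_e\subseteq N_{e,m}\subseteq N'$, which proves (i).

For (ii) we use factorization forests in the way that is customary for
polynomial closures~\cite{PW97}. Let $m$ be a stable modulus, so that
$e\,h(L_{A_e,m})\,e=\{e\}$ for all $e$. Apply Proposition~\ref{prop:simon} to
the morphism $(h,\gamma_m)$. To each node $w$ of a factorization tree we
attach a language $K_w$. For a letter, $K_w:=\{w\}$. For two children,
$K_{w_1w_2}:=K_{w_1}K_{w_2}$. For children $w_1,\dots,w_k$ with $k\ge3$ and
$h(w_i)=e$, let $K_w:=K_{w_1}L_{A_e,m}K_{w_k}$. In the last case each
$\gamma_m(w_i)$ is idempotent, hence trivial, so
$w_2\cdots w_{k-1}\in L_{A_e,m}$. By induction, $w\in K_w$ and $h$ is
constant on $K_w$. As the height is bounded, $L(R)$ and its complement are
finite unions of products $K_1\cdots K_r$ of letters and languages
$L_{A_e,m}$.

To express $\vec x\in\ev{K_1\cdots K_r}$, guess powers
$Y_0\ge\dots\ge Y_r=1$ of $p$ and write $\vec x=\sum_i\vec x_i$, where the
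entries of $\vec x_i$ are multiples of $Y_i$ in $[0,Y_{i-1})$. Divisibility
of $x$ by a power $Y$ is expressed by
$x=0\vee\exists z\,(V_p(z,x)\wedge z\ge Y)$. If $K_i$ is a letter $\vec a$,
require $Y_{i-1}=pY_i$ and $\vec x_i=Y_i\vec a$. If $K_i=L_{A_e,m}$, require
that $\mat B_e\vec x_i+(Y_{i-1}-Y_i)\vec c_e=\vec0$ and that $m$ divides
$\vec x_i$ and $Y_{i-1}-Y_i$. This proves (ii).

For (iii), consider for each $s\in M$ the span of the vectors
$(\ev w,p^{|w|},1)$ with $w$ non-empty and $h(w)=s$. Appending a letter acts
linearly on these vectors, so the spans can be computed by saturation.
They determine the spaces $A_e$. The languages $L_{A_e}$ and $L_{A_e,m}$
are effectively regular, so we can decide tameness and compute each
$N_{e,m}$. Whether a given tuple is a switch is decidable, since the
carries in $xs_1\cdots s_ny$ can be tracked by a finite automaton. To
compute $N_e$, enumerate switches and moduli until the elements found
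generate some $N_{e,m}$. By (i), this happens eventually and the result is
$N_e$. The proof of Theorem~\ref{thm:group} is complete.

\begin{example}\label{ex:groups}
By Lemma~\ref{lem:atoms}, the group of $V_p$ is trivial. If the syntactic
monoid of $R$ is a group, then $R$ is tame, and $L_{A_e}$ contains all
words for the only idempotent $e$. Here are two such relations.
\begin{enumerate}[(a)]
\item Let $p=2$, and let $T$ be the Thue--Morse set of numbers with an odd
  number of ones. Its syntactic monoid is $\Z/2\Z$. Every odd $m$ divides
  $2^k-1$ for some $k\ge2$. The numbers $2^k-1$ and $2^{2k}+2^{k+1}-3$ are
  multiples of $2^k-1$ with $k$ and $k+1$ ones, respectively. Padding their
  expansions to a length divisible by $k$ shows that $G_T=\Z/2\Z$.
\item Let $G$ be any finite group. Take $d=2\cdot\#G$, with unit vectors
  $\vec a_g,\vec b_g$ for $g\in G$. Let $h$ send the letter
  $\vec a_g+\vec b_g$ to $g$ and all other letters to $1$. Then $h$ is the
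  syntactic morphism of $R:=\ev{h^{-1}(1)}$. Given $m$, choose $k\ge1$ with
  $p^k\equiv1\pmod m$. Write down the letter $\vec a_g+\vec b_g$ and $m-1$
  copies each of $\vec a_g$ and $\vec b_g$, and precede every letter by
  $k-1$ zeros. The resulting word lies in $L_{A_e,m}$ and has image $g$.
  Hence $G_R=G$.
\end{enumerate}
\end{example}

\section{The complexity of the regular extensions}

We now determine the complexity of all regular extensions of existential
B\"uchi arithmetic. It is enough that the powers of $p$ are available.

\begin{theorem}\label{thm:complexity}
Let $\Gamma$ be a finite set of $p$-regular relations with
$P_p\in\exists(\Gamma)$.
\begin{enumerate}[(i)]
\item If some relation in $\Gamma$ is wild, then $\Sat(\Gamma)$ is
  $\PSPACE$-complete.
\item Otherwise, $\Sat(\Gamma)$ is complete for $\NP^{\Prod(G_\Gamma)}$.
\end{enumerate}
\end{theorem}

By Example~\ref{ex:groups}, $\Sat(V_2,T)$ is complete for
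$\NP^{\oplus\mathsf P}$, and every class $\NP^{\Prod(G)}$ occurs. By
Lemma~\ref{lem:powers}, the theorem also covers $\langle\N,0,1,+,X\rangle$
for every infinite $p$-regular $X$ with unbounded gaps. In particular,
$\Sat(X)$ is $\PSPACE$-complete whenever $X$ has intermediate growth.

\begin{corollary}\label{cor:maximal}
For $\Gamma$ as in Theorem~\ref{thm:complexity}, either
$\exists(\Gamma)\subseteq\exists(V_p)$ and $\Sat(\Gamma)$ is $\NP$-complete, or
$\Sat(\Gamma)$ is $\ModP q$-hard for some prime $q$. In the second case
$\Sat(\Gamma)$ is not in the polynomial hierarchy, unless that hierarchy
collapses.
\end{corollary}
\begin{proof}
If all relations are tame and $G_\Gamma$ is trivial, apply
Theorems~\ref{thm:group}(ii) and~\ref{thm:complexity}. Otherwise
$\Sat(\Gamma)$ is $\PSPACE$-hard, or $G_\Gamma$ has an element of prime order
$q$. The last claim follows from the inclusion
$\mathsf{PH}\subseteq\mathsf{BP}\cdot\ModP q$ of Toda and
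Ogiwara~\cite{TO92}.\qed
\end{proof}

\paragraph{The lower bound.}
We build a word of exponential length as a sum of periodic sequences
with short periods, and let switches evaluate a formula in each of its
blocks. The encoding of truth assignments by residues goes back to
Stockmeyer and Meyer~\cite{SM73}. Since the groups need not be abelian,
we must also control the order in which the assignments appear.

\begin{proposition}\label{prop:lower}
If $\Gamma$ is a finite set of tame relations with $P_p\in\exists(\Gamma)$,
then $\Sat(\Gamma)$ is hard for $\NP^{\Prod(G_\Gamma)}$.
\end{proposition}
\begin{proof}
Consider a nondeterministic polynomial-time oracle machine and an input.
A run, including the circuits in its queries and the values claimed for
their products, can be guessed as a vector $\vec\beta$ of bits and checked
by a Boolean formula, except for the correctness of the claims. We may
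assume that all runs make the same number of queries. Each claim splits
into one claim for each direct factor $N_e$ of $G_\Gamma$. Using a
universal circuit, and appending the inverse of the claimed value to the
product, we bring it into the form
\begin{equation}\label{eq:claim}
  \textstyle\prod_{\vec z}C(\vec\beta,\vec z)=e ,
\end{equation}
where $C$ takes values in $N_e$ and is computable from the input in
polynomial time. It suffices to express~\eqref{eq:claim} by an existential
formula in $\vec\beta$, and we may assume that $N_e$ is non-trivial.

By Theorem~\ref{thm:group}(i), there is a fixed list $g_1,\dots,g_k$ with
switches $(x_l,a_l,b_l,y_l)$ such that every element of $N_e$ is the product
of a sublist. Fix such a sublist for each element. Append to $\vec z$
variables for the gates of $C$, and let $n$ be the new length of $\vec z$.
Let $\varphi_l(\vec\beta,\vec z)$ be a 3-CNF formula saying that the gate
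values are correct and that the sublist for the output contains the
$l$-th entry. Exactly one choice of gate values is correct, so the
product in~\eqref{eq:claim} equals
\[
  g:=\prod_{\vec z\in\{0,1\}^n}\ \prod_{l=1}^k
  g_l^{[\varphi_l(\vec\beta,\vec z)]}.
\]

Let $o:=\#H_e$. Split the first $n(n+1)/2$ primes above $o$ into
consecutive sets $\Pi_1,\dots,\Pi_n$ with $\#\Pi_i=i$. Let $Q_i$ be the
product of $\Pi_i$, and put $T:=Q_1\cdots Q_n$ and $t_i:=T/Q_i$. Since
$Q_1\ge2$ and $Q_{i+1}\ge2Q_i$, the map $t(\vec z):=\sum_iz_it_i$ is strictly
increasing from the lexicographic order into $[0,T)$. Modulo a prime in
$\Pi_i$ we have $t(\vec z)\equiv z_it_i$ and $t_i\not\equiv0$. By the Chinese
remainder theorem, $t\equiv t(\vec z)\pmod T$ holds for some $\vec z$
satisfying $\varphi_l$ if and only if $t$ meets the following conditions:
\begin{itemize}
\item for each $i$ and $q,q'\in\Pi_i$, the number $t$ is congruent to $0$ or
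  to $t_i$ modulo $\operatorname{lcm}(q,q')$;
\item for each clause of $\varphi_l$, the clause is true when $z_i$ is read
  as $t\not\equiv0\pmod{\min\Pi_i}$.
\end{itemize}
These are polynomially many conditions $\chi$. Each depends only on at
most three bits of $\vec\beta$ and on $t$ modulo a divisor $q_\chi$ of $T$ of
polynomial magnitude.

For each $l$, feed the truth values of the conditions for $\varphi_l$ into
the $l$-th switch, and let $w_t$ be the concatenation of the $k$ resulting
words. Then $h(w_t)=\prod_lg_l^{[\varphi_l(\vec\beta,\vec z)]}$ if
$t\equiv t(\vec z)\pmod T$, and $h(w_t)=e$ if there is no such $\vec z$. Let
$T'$ be a positive multiple of $T$ with $T'\equiv T\pmod o$. Then
$T'/T\equiv1\pmod o$, so $W:=w_0w_1\cdots w_{T'-1}$ has image $g^{T'/T}=g$.
Hence~\eqref{eq:claim} holds if and only if $W\in E_e$. By~\eqref{eq:E}, it
remains to define $p^{|W|}$ and $\ev W$.

All $w_t$ have the same polynomial length. Let $Z:=p^{|w_0|}$. A power
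$Y>1$ of $p$ equals $Z^{T'}$ for some $T'$ as above if and only if
$Y\equiv1\pmod{Z^q-1}$ for all primes $q$ dividing $T$, and
$Y\equiv Z^{T\bmod o}\pmod{Z^o-1}$. Moreover,
$\ev{w_t}=\vec v_0+\sum_\chi[\chi(t)]\,\vec v_\chi$, where $\chi$ ranges over
the conditions for all $l$, and the integer vectors $\vec v_0,\vec v_\chi$
are computable in polynomial time. Summing geometric series gives
\[
  \ev W=\frac{Y-1}{Z-1}\,\vec v_0+\sum_\chi X_\chi\vec v_\chi,
  \qquad
  X_\chi=\frac{Y-1}{Z^{q_\chi}-1}\sum_{t=0}^{q_\chi-1}[\chi(t)]\,Z^{q_\chi-1-t}.
\]
After a case distinction on at most three bits of $\vec\beta$, the
definition of $X_\chi$ is a linear equation in $X_\chi$ and $Y$. All
coefficients and moduli have polynomial bit length.\qed
\end{proof}

If $\Gamma$ contains a wild relation, then by Theorem~\ref{thm:wild} the
class $\exists(\Gamma)$ contains $V_p$, the relation of
Example~\ref{ex:groups}(b) for the non-solvable group $A_5$, and their
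complements. Proposition~\ref{prop:lower} then shows that $\Sat(\Gamma)$ is
$\PSPACE$-hard.

\paragraph{The upper bound.}
A \emph{track} is a morphism $h_R\circ\pi$ into the syntactic monoid of $R$,
where $R\in\Gamma$ and $\pi$ is a coordinate map. Given an existential
sentence, we guess which literals hold and introduce variables for terms
and slack. This leaves the question whether some word $w$ satisfies
\begin{equation}\label{eq:system}
  \vec0\xrightarrow{w}\vec c\qquad\text{and}\qquad
  h_j(w)\in F_j\quad(1\le j\le\nu),
\end{equation}
for a given matrix $\mat A$, vector $\vec c$, tracks $h_j$ and sets $F_j$.
By~\eqref{eq:bound}, such a word can be guessed letter by letter in
polynomial space. This settles Theorem~\ref{thm:complexity}(i), and also
(ii) if $G_\Gamma$ is not solvable.

From now on, all relations in $\Gamma$ are tame and $G_\Gamma$ is solvable.
Constants and polynomials may depend on $\Gamma$. Every $H_e$ is then
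solvable. Indeed, for a stable modulus $m$, the pairs $(h(w),\gamma_m(w))$
with $h(w)\in H_e$ form a group that maps onto $H_e$. Its projection to the
second component has a solvable image, and a kernel that embeds into
$N_e$. By (G3), all Sch\"utzenberger groups of the syntactic monoids are
solvable too. We need two preparatory lemmas.

\begin{lemma}\label{lem:zerosum}
For every $c$ there is a polynomial $f$ with the following property. In a
direct product of $\nu$ solvable groups of order at most $c$, every
sequence of $f(\nu)$ elements has a non-empty subsequence whose product,
in the given order, is $1$.
\end{lemma}
\begin{proof}
For $(\Z/q\Z)^r$ with $q$ prime, length $r(q-1)+1$ suffices~\cite{Ols69}. If
length $a$ suffices for $G/N$ and length $b$ for $N$, then $ab$ suffices for
$G$: in each of $b$ consecutive segments of length $a$ choose a subsequence
with product in $N$, and then choose among these products. Treating one
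isomorphism type of factors after the other, we see that the direct
product has a subnormal series of length bounded in terms of $c$, with
quotients $(\Z/q\Z)^r$ where $q\le c$ and $r\le\nu$.\qed
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $h$ be tame, and let $u\neq\varepsilon$ and $v$ be words such that
$b:=h(u)$ satisfies $b\,h(v)\,b\gJ b$. Let $e:=h(uv)^\omega$. Then
$uv\in L_{A_e}$ and $e\gR b$. Moreover, $b\,h(\tilde v)\,b\gH b$ for all words
$\tilde u,\tilde v$ with $h(\tilde u)=b$ and $\tilde u\tilde v\in L_{A_e}$.
\end{lemma}
\begin{proof}
The first claim is clear. By (G1) we have $h(uv)\,b\gH b$. So by (G3), left
multiplication by $h(uv)$ permutes $H_b$, and $eb=b$. As $e\in bM$, we get
$e\gR b$. Finally,
$b\,h(\tilde v)\,b=(e\,h(\tilde u\tilde v)\,e)\,b\in H_eb=H_b$ by tameness and
(G1).\qed
\end{proof}

A \emph{description} of a word $w$ is a triple $(\vec\alpha,\vec\beta,\ell)$,
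written in binary, with rational vectors $\vec\alpha,\vec\beta$ such that
$|w|=\ell$ and $\ev w=p^\ell\vec\alpha+\vec\beta$. The \emph{cost} of $w$ is
the least total bit length of descriptions of $w_1,\dots,w_r$, over all
factorizations $w=w_1\cdots w_r$. The \emph{depth} of a monoid element $s$ is
the largest $k$ for which there is a chain
$s=s_1<_{\mathcal J}\dots<_{\mathcal J}s_k$. A factor of $s$ has at most the
depth of $s$, with equality only if it is $\mathcal J$-equivalent to $s$.

\begin{lemma}\label{lem:small}
For every $k\ge0$ there is a polynomial with the following property. Let
$\vec q\xrightarrow{w}\vec r$ for a matrix $\mat A$, and let $h_1,\dots,h_\nu$
be tracks such that every $h_j(w)$ has depth at most $k$. Then there is a
word $w'$ with $\vec q\xrightarrow{w'}\vec r$ and $h_j(w')=h_j(w)$ for all $j$,
whose cost is bounded by this polynomial in $\nu$ and the bit length of
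$(\mat A,\vec q,\vec r)$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ there are no tracks, and we follow the
approach of~\cite{GHW19}. The non-negative integer solutions $(\vec x,y)$ of
$\mat A\vec x+y\vec q=\vec r$, $\|\vec x\|_\infty<y$, form a finite union of
sets $\vec b+\sum_i\N\vec v_i$, in which $\vec b$ and the distinct non-zero
$\vec v_i$ have polynomial bit length~\cite{CH16}. Consider a set that
contains $(\ev w,p^{|w|})$. If it has no periods, then $w$ is short.
Otherwise the last entry $y_i$ of each $\vec v_i$ is positive, and we may
exchange $y_1$ copies of $\vec v_i$ for $y_i$ copies of $\vec v_1$ without
changing $y$. There are at most exponentially many periods, so we find a
solution $\vec b'=(\vec x',y')$ of polynomial bit length such that
$\vec b'+\N\vec v_1$ consists of solutions, one of which has last entry
$p^{|w|}$. A power $p^\ell$ is such a last entry if and only if
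$p^\ell\ge y'$ and $p^\ell\equiv y'\pmod{y_1}$. The least such $\ell$ is at
most $\log_py'+y_1+1$. The solution $\vec b'+\frac{p^\ell-y'}{y_1}\vec v_1$
gives a word with a description of polynomial size.

Let $k\ge1$. Write $s\sim t$ if $s=t$, or if $s\gH t$ and both have depth
$k$. By (G1),
\begin{equation}\label{eq:congruence}
  \text{if $s\sim t$ and $xsy$ has depth at most $k$, then $xsy\sim xty$.}
\end{equation}

\emph{Step 1: the claim holds with $h_j(w')\sim h_j(w)$ in place of
equality.} For each track $h_j=h_R\circ\pi$ we mark boundedly many factors
of $w$, and attach a requirement to each. If $h_j(w)$ has depth less than
$k$, we mark $w$ and require that it keep its image.

Otherwise let $J$ be the $\mathcal J$-class of $h_j(w)$. From left to right,
cut off \emph{blocks}, each being the shortest non-empty prefix of the rest
with image in $J$, until only a tail without such a prefix remains. The
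tail, and each block without its last letter, is empty or has an image
of depth less than $k$. Group the blocks into at most $\#J$ \emph{pieces}: a
piece runs from the first unused block to the last block with the same
image. So a piece is a single block, or it is $uvu'$ for blocks $u,u'$ with
the same image. In the latter case Lemma~\ref{lem:sandwich}, applied to
$\pi(u)$ and $\pi(v)$, provides an idempotent $e$. We require that
\begin{itemize}
\item the tail keep its image under $h_j$;
\item the first and the last block of each piece keep their last letter,
  and the remainder of each of these blocks keep its image under $h_j$;
\item in each piece $uvu'$, the word $\pi(uv)$ stay in $L_{A_e}$, that is,
  remain a loop at $\vec c_e$ for the matrix $\mat B_e$.
\end{itemize}
By Lemma~\ref{lem:sandwich}, a modification of $w$ that meets these
requirements preserves the $\mathcal H$-class of the image of each piece.
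By~\eqref{eq:congruence}, it preserves $h_j(w)$ up to $\sim$.

Cut $w$ at the endpoints of all marked factors and letters of all tracks.
This gives $O(\nu+1)$ non-empty intervals. Leave the marked letters
unchanged, and replace every other interval using the induction
hypothesis with the following data. The matrix consists of $\mat A$ and of
the matrices $\mat B_e\pi$ for those loop requirements whose factor contains
the interval. The start and end vectors are the ones visited along $w$.
They have polynomial bit length by~\eqref{eq:bound}. The tracks are those
for which the interval lies in a factor that has to keep its image. On
the interval, their images have depth less than $k$. The resulting word
meets all requirements and has polynomial cost.

\emph{Step 2: restoring equality.} For each occurrence $v$ of a non-empty
factor in $w$, Step~1 and~\eqref{eq:bound} give a substitute $v'$ of
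polynomial cost. It has the same start and end vectors as $v$, and
$h_j(v')\sim h_j(v)$ for all $j$. For letters we take $v'=v$. Choose a
factorization $w=v_1\cdots v_n$ with $n$ minimal such that
$w':=v_1'\cdots v_n'$ satisfies $h_j(w')=h_j(w)$ for all $j$. The
factorization into letters shows that one exists. It suffices to bound
$n$ polynomially.

For $I\subseteq\{1,\dots,\lfloor n/2\rfloor\}$, let $w_I$ arise from $w'$ by
replacing $v'_{2i-1}v'_{2i}$ with $(v_{2i-1}v_{2i})'$ for all $i\in I$. Fix a
track, let $s_i$ and $t_i$ be the images of these two words, and let $z$ be
the image of $w'$. By~\eqref{eq:congruence} we have $s_i\sim t_i$. Put
$z_i:=s_1\cdots s_i$. Then $z_{i-1}t_i\sim z_i$, so $z_{i-1}t_i=g_iz_i$ for some
element $g_i$ of the monoid. By induction along the prefixes, the image of
$w_I$ is $(\prod_{i\in I}g_i)\,z$, with the product taken in increasing
order. In particular $g_iz\gH z$, by~\eqref{eq:congruence} for $I=\{i\}$. So
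$g_i$ induces an element of the Sch\"utzenberger group of $H_z$.

Doing this for all tracks gives a sequence of $\lfloor n/2\rfloor$ elements
in a direct product of $\nu$ solvable groups of bounded order. If
$\lfloor n/2\rfloor\ge f(\nu)$, then Lemma~\ref{lem:zerosum} yields
$I\ne\emptyset$ with $h_j(w_I)=h_j(w)$ for all $j$. This contradicts the
minimality of $n$.\qed
\end{proof}

It remains to evaluate the tracks on a described word. The next lemma
shows that an oracle for the groups $N_e$ is sufficient.

\begin{lemma}\label{lem:evaluate}
Let $R\in\Gamma$ and $h=h_R\colon(\Sigma_p^d)^*\to M$. From a description of a
word $w$ one can compute $h(w)$ in polynomial time with an oracle for
$\Prod(G_\Gamma)$.
\end{lemma}
\begin{proof}
Let $(\vec\alpha,\vec\beta,\ell)$ be the description and $D$ a common
denominator of $\vec\alpha$. Consider one coordinate, and let $i\le\ell$
satisfy $p^i>D|\beta|$. Deleting the last $i$ digits leaves the value
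$\lfloor p^{\ell-i}\alpha\rfloor$ if $\beta\ge0$, and
$\lceil p^{\ell-i}\alpha\rceil-1$ if $\beta<0$. In both cases what remains is
a prefix of a base-$p$ expansion of $\alpha$, and such an expansion is purely
periodic after $\log_2D$ digits. Factors of polynomial length can be
evaluated directly. We may thus assume that $w$ is a prefix of a purely
periodic infinite word $\xi=\xi_1\xi_2\cdots$ such that all vectors
$\vec\theta_i:=0.\xi_{i+1}\xi_{i+2}\cdots$ have denominator $D$. Given $i$ in
binary, $\vec\theta_i$ and $\xi_i$ are computable in polynomial time by modular
exponentiation.

Choose $\lambda_0\ge1$ of order $\log D$ such that
$p^{\lambda_0}>D\,\|\mat B_e\|_{1,\infty}$ for all $e$. Put $n:=\#M+1$ and
$\lambda:=\lambda_0n^{\#M}$. We claim that the images of all factors of $\xi$ of
length at least $\lambda$ lie in one $\mathcal J$-class.

Take any factor $U$ of length $\lambda$ and split it into $n$ equal parts. If
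the image of some part is strictly $\mathcal J$-above that of the whole,
continue with this part. After fewer than $\#M$ such steps we reach a
factor whose $n$ parts have length at least $\lambda_0$ and images
$\mathcal J$-equivalent to its own. Two parts $u,u'$ have the same image $b$.
Let $v$ be the word between them. Lemma~\ref{lem:sandwich} gives an
idempotent $e\gR b$ with $\fix(uv)\in A_e$. If $u$ begins after position
$i_0$, then $\|\vec\theta_{i_0}-\fix(uv)\|_\infty\le p^{-\lambda_0}$. The entries
of $\mat B_e\vec\theta_{i_0}+\vec c_e$ are thus multiples of $1/D$ of absolute
value less than $1/D$, so $\vec\theta_{i_0}\in A_e$. Hence the period $y$ of
$\xi$ that begins after position $i_0$ lies in $L_{A_e}$, and
$e\,h(y^k)\,e\in H_e$ for all $k$. Therefore the image of every factor of $\xi$
is $\ge_{\mathcal J}e$, while $h(U)\le_{\mathcal J}b\gJ e$. So $h(U)$ lies in
the least $\mathcal J$-class met by factors of $\xi$, and the claim follows.

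Carry out this procedure on the prefix of length $\lambda$ to find $i_0$ and
$e$, and remove the first $i_0$ letters of $\xi$. Let $x_i$ be the prefix of
length $i$ of what remains, and $z_i:=h(x_i)$. We have to compute $z_r$ for
some $r$ given in binary, and may assume $r>\lambda$. For $i\ge\lambda$, the
claim and (G1) show that $z_i\gR e$, and that $z_i$ is $\mathcal L$-equivalent
to the image of the last $\lambda$ letters of $x_i$.

Let $m$ be a stable modulus. Define the \emph{type} of a word $x$ to consist of
the $\mathcal L$-class of $h(x)$, the element $\gamma_m(x)$, and the vector
$\vec q$ with $\vec c_e\xrightarrow{x}\vec q$ for the matrix $\mat B_e$. We have
$\ev{x_i}=p^i\vec\theta_0-\vec\theta_i$, so the vector for $x_i$ is
$-\mat B_e\vec\theta_i$. Hence, for $i\ge\lambda$, the type of $x_i$ is computable
in polynomial time, and it lies in a finite set independent of the input.

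We show that every word $x$ with $h(x)\gR e$ and with the type of $x_i$
satisfies $h(x)\in N_ez_i$. Since $h(x)\gH z_i$, (G1) gives $h(x)=gz_i$ with
$g\in H_e$. Choose $x'$ such that $x_ix'$ is a power of $y$ in $L_{A_e,m}$. As
the types agree, also $xx'\in L_{A_e,m}$. So both $e\,h(x_ix')\,e$ and
$e\,h(xx')\,e=g\cdot e\,h(x_ix')\,e$ lie in $N_e$, and therefore $g\in N_e$.

The algorithm contains a fixed table with one such image $h(x)$ for each
$e$ and each relevant type. From it we obtain, in polynomial time, an
element $\bar z_i\in N_ez_i$ for any given $i>\lambda$. Put
$\bar z_\lambda:=z_\lambda$. Then $\bar z_{i-1}h(\xi_i)\in N_ez_i=N_e\bar z_i$, so
we can find $g_i\in N_e$ with $\bar z_{i-1}h(\xi_i)=g_i\bar z_i$. By induction,
\[
  z_r=g_{\lambda+1}\cdots g_r\cdot\bar z_r .
\]
The map $i\mapsto g_i$ is computed by a circuit that we can construct in
polynomial time, so the oracle supplies the product.\qed
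\end{proof}

We can now decide~\eqref{eq:system} in $\NP^{\Prod(G_\Gamma)}$. Depths are
bounded by a constant, so by Lemma~\ref{lem:small} a solvable instance has a
solution $w_1\cdots w_r$ whose factors have descriptions of polynomial total
size. Guess these descriptions and the intermediate vectors, which are
small by~\eqref{eq:bound}. We must check that each triple describes a word
and that this word connects the guessed vectors. This only requires
testing integrality and signs of numbers $ap^\ell+b$ with given rationals
$a,b$, which takes polynomial time. Finally, compute all $h_j(w_i)$ by
Lemma~\ref{lem:evaluate} and multiply them. This completes the proof of
Theorem~\ref{thm:complexity}.

\section{Conclusion}

We have classified the extensions of existential B\"uchi arithmetic by
regular relations. The counting argument of Haase and R\'o\.zycki detects
every extension that fails to be expressively complete, and the
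complexity of such an extension is determined by a computable finite
group. The classification also singles out existential B\"uchi arithmetic
itself. Unless the polynomial hierarchy collapses, it is the most
expressive among the finite regular extensions of existential Presburger
arithmetic that define the powers of $p$ and are decidable in $\NP$.

Two cases are outside the scope of Theorem~\ref{thm:complexity}. Our lower
bounds use negated atoms, so they do not apply in general when the added
relations may only occur positively. They also use powers of $p$ to force
long solutions. We leave as an open problem the complexity of
$\Sat(\Gamma)$ when $P_p$ is not existentially definable from $\Gamma$.

\end{document}
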